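\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rmax}{\R_{\max}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\coef}[2]{\langle #1,#2\rangle}
\newcommand{\Dom}{\textup{(\textbf{D})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}

\title{Deciding Unambiguity and Sequentiality\\
for Finitely Ambiguous Max-Plus Automata:\\ a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimann, Lombardy, Mairesse and Prieur showed how to decide whether a finitely
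ambiguous max-plus automaton has an unambiguous equivalent, and whether it has
a sequential one. A short, self-contained proof is given, for arbitrary real
weights. One argument answers both questions and constructs the equivalent
automata. It needs neither a decomposition into unambiguous automata nor the
Choffrut--Mohri theorem.
\end{abstract}

\section{Introduction}

A \emph{max-plus automaton} carries real weights on its arcs, and assigns to a
word the largest total weight of a successful path reading it. It is
\emph{finitely ambiguous} when the number of such paths is bounded,
\emph{unambiguous} when the bound is one, and \emph{sequential} when it is
deterministic. The three classes have different expressive powers, so one would
like to know when a given automaton can be replaced by an unambiguous or a
sequential one. See~\cite{Dav} for background, and~\cite{Moh} for applications
to speech processing.

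Mohri~\cite{Moh}, adapting Choffrut's twin property~\cite{Cho}, decided
sequentiality for unambiguous automata. Klimann, Lombardy, Mairesse and
Prieur~\cite{KLMP} solved both problems for finitely ambiguous automata. Their
theorem was extended to polynomially ambiguous automata by Kirsten and
Lombardy~\cite{KL}, using finite semigroups, and to trees by Paul~\cite{Pau}.
For integer weights, Almagor, Arbel and Sheinvald~\cite{AAS1,AAS2} have removed
all assumptions on ambiguity, by a much longer argument.

The proof in~\cite{KLMP} has three stages. A Sch\"utzenberger covering is split
recursively into unambiguous automata with a common support. A dominance
property of their product is then shown to characterize unambiguity. Finally,
Mohri's theorem is applied to the resulting unambiguous automaton.

The proof below dispenses with the first and third stages. Dominance is defined
on the given automaton, by comparing two circuits at a time. Finite ambiguity
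is used once, in a counting argument (Lemma~\ref{lem-perm}). A single subset
construction, finite by definition, gives an unambiguous automaton when run with
a look-ahead, and a sequential one when run without. The only outside fact
needed for Theorem~\ref{thm-main} is that equality of rational languages is
decidable.

Several ideas are borrowed. A path that wins on all circuits, its detection by
pumping, and the control of real weights through the least positive loss on a
circuit come from~\cite{KLMP}. Discarding paths that fall too far behind appears
there and in~\cite{FJLPR}. The gaps of Lemma~\ref{lem-gap} are close to those
of~\cite{FJLPR,AAS2}, and~\cite{AAS2} also relates the two problems by recording
which states will lead to acceptance. Restricting attention to the states on
successful paths is in the spirit of~\cite{KL}, and reading a word from both
ends goes back to bimachines~\cite{Sch}. Lemma~\ref{lem-perm} is a variation on
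the classical criteria for finite ambiguity~\cite{WS}. The contribution here is
the criterion \Dom\ of \S\ref{sec-dec}, and the direct proof that it settles
both problems.

As in~\cite{KLMP}, weights are arbitrary real numbers. Their sums, differences
and comparisons count as elementary operations.

\section{Preliminaries}

\subsection{Max-plus automata and series}

Let $\Rmax=(\R\cup\{-\infty\},\max,+)$. All matrix products are taken in this
semiring. A \emph{max-plus automaton} $\A=(\alpha,\mu,\beta)$, with finite state
set $Q$ and finite alphabet $\Sigma$, consists of a row vector $\alpha$, a
morphism $\mu:\Sigma^*\to\Rmax^{Q\times Q}$ and a column vector $\beta$. It
\emph{recognizes} the series $S=S(\A)$ with coefficients
$\coef{S}{w}=\alpha\mu(w)\beta$. The \emph{support} of $S$ consists of the words
with a finite coefficient.

The finite entries of $\alpha$, $\mu(a)$ and $\beta$ are the weights of the
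ingoing arcs, the transitions labelled by $a$, and the outgoing arcs. A path is
\emph{initial} if it includes an ingoing arc, and \emph{successful} if it also
includes an outgoing arc. Its weight $\wt(\pi)$ is the sum of the weights of all
its arcs, and its length is its number of transitions. We write
$p\xrightarrow{z\mid x}q$ for a path from $p$ to $q$, made of transitions only,
with label $z$ and weight $x$. It is a \emph{circuit} if $p=q$. Thus
$\coef{S}{w}$ is the maximal weight of a successful path labelled by $w$. The
paths attaining it are called \emph{optimal}.

\subsection{Ambiguity and sequentiality}

An automaton is \emph{finitely ambiguous} if, for some $k$, no word labels more
than $k$ successful paths, and \emph{unambiguous} if $k=1$ will do. It is
\emph{sequential} if it has one initial state and no two transitions share both
origin and label. A series is called unambiguous, or sequential, when some
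automaton of that kind recognizes it.

From now on, $\A$ is finitely ambiguous and $S=S(\A)$. The series with empty
support is sequential, and we leave it aside. After deleting useless states,
every state lies on a successful path. Let $I$ and $F$ be the sets of initial
and final states, and set
\[
n=|Q|,\qquad N=n^2\,4^n .
\]

\section{From Finite Ambiguity to Permutations}

For $X,Y\subseteq Q$ and a word $u$, let $Xu$ be the set of states that $u$
reaches from $X$, and $uY$ the set of states from which $u$ reaches $Y$. The
\emph{context} of a factorization $w=uv$ is the pair $(Iu,vF)$. After reading
$u$, a successful path labelled by $uv$ is in $Iu\cap vF$.

A \emph{loop} of a pair $(X,Y)$ is a word $z$ such that
\[
Xz=X,\qquad zY=Y,\qquad 1\leq |z|\leq N .
\]

\begin{lem}\label{lem-perm}
Let $z$ be a loop of a context $(X,Y)=(Iu,vF)$, and let $p\in X\cap Y$. Exactly
one path labelled by $z^{n!}$ leads from $p$ to $X\cap Y$, and it is a circuit.
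\end{lem}

\begin{pf}
Form a multigraph on $L=X\cap Y$, with one edge for each path labelled by $z$
between states of $L$. A path labelled by $z^m$ from $L$ to $L$ is in
$Xz^j\cap z^{m-j}Y=L$ after $j$ copies of $z$. Such paths are therefore the
walks of length $m$ in the multigraph. They extend to distinct successful paths
labelled by $uz^mv$, so their number is bounded independently of $m$.

Every vertex has an outgoing edge: from a state of $L\subseteq zY$, the word $z$
reaches a state of $Y$, which also lies in $Xz=X$. Symmetrically, every vertex
has an incoming edge. So every walk can be prolonged, and every vertex is the
end of walks of all lengths. If some vertex had two outgoing edges, the number
of walks would increase strictly with $m$. Hence the multigraph is the graph of
a surjection $L\to L$. This is a permutation, and its order divides $n!$.
\end{pf}

\section{The Decidability Result}\label{sec-dec}

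The two problems are treated together. They differ only in the meaning of one
symbol: for $Y\subseteq Q$, set
\[
\widehat{Y}=Y\ \text{ in the \emph{unambiguous case}},\qquad
\widehat{Y}=Q\ \text{ in the \emph{sequential case}}.
\]
The next definition is a one-sided form of the twin property.

\begin{defn}
A state $p\in X\cap Y$ is \emph{dominant} for $(X,Y)$ if, for every loop $z$ of
$(X,Y)$ and every $q\in X\cap\widehat{Y}$,
\[
\Bigl[\,p\xrightarrow{z\mid x}p,\quad q\xrightarrow{z\mid y}q\,\Bigr]
\ \Longrightarrow\ x\geq y .
\]
A successful path is \emph{dominant} if, for every factorization $uv$ of its
label, its state after $u$ is dominant for $(Iu,vF)$.
\end{defn}

The criterion is the following property.
\begin{center}
\Dom\quad\emph{Every word in the support of $S$ labels a dominant path.}
\end{center}

For example, $\max(|w|_a,|w|_b)$ is recognized by two states, both initial and
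final, one counting the $a$'s and the other the $b$'s. The only context is
$(Q,Q)$. Each state loses on one of the loops $a$ and $b$, so \Dom\ fails in
both cases. If a third state counting all letters is added, that state is
dominant, and the series becomes the sequential series $|w|$.

\begin{lem}\label{lem-dec}
Property \Dom\ is decidable.
\end{lem}

\begin{pf}
Loops have bounded length, so one can list the triples $(X,p,Y)$ with $p$
dominant for $(X,Y)$. Take them as the states of a Boolean automaton $\Cc$. A
triple is initial if $X=I$, and final if $Y=F$. Two triples of the form
$(X,p,aY)$ and $(Xa,q,Y)$ are joined by a transition labelled by $a$ whenever
$p\xrightarrow{a}q$ in $\A$. On a successful path of $\Cc$ labelled by $uv$, the
two sets reached after $u$ are necessarily $Iu$ and $vF$. So $\Cc$ accepts
exactly the labels of dominant paths, and \Dom\ is an equality between two
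rational languages.
\end{pf}

We next define a finite set $G$ of weight differences, the only ones that a
subset construction will have to remember. Let $\Delta$ be the finite set of
differences between the weights of two paths of length at most $N$, with or
without ingoing and outgoing arcs. Set $K=\max\Delta=-\min\Delta$, and
\begin{align*}
H&=\{d_0+d_1+\dots+d_k \mid k\geq 0,\ d_0,\dots,d_k\in\Delta,\
      d_1,\dots,d_k>0\},\\
G&=\{h-h' \mid h,h'\in H,\ h\leq K,\ h'\leq K\}.
\end{align*}
All elements of $H$ are at least $-K$. In a sum not exceeding $K$, either $k=0$
or $k\leq 2K/\delta$, where $\delta$ is the least positive element of $\Delta$.
Hence $G$ is finite and computable.

When a successful path $\pi$ is labelled by $uv$, we write $\pi_u$ and $\pi_v$
for its two parts. They include the ingoing and the outgoing arc respectively.

\begin{lem}\label{lem-gap}
Assume \Dom. Let $\pi$ be an optimal path labelled by $uv$, and $\sigma$ an
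initial path labelled by $u$ and ending in $\widehat{vF}$. If
$\wt(\sigma)\geq\wt(\pi_u)$, then $\wt(\pi_u)-\wt(\sigma)\in G$.
\end{lem}

\begin{pf}
Let $\rho$ be a dominant path labelled by $uv$. We first show that
\begin{equation}\label{eq-three}
\wt(\rho_u)-\wt(\sigma),\qquad \wt(\rho_u)-\wt(\pi_u),\qquad
\wt(\rho_v)-\wt(\pi_v)
\end{equation}
all belong to $H$. At each position along $u$, record $(X,Y,p,q)$, where $(X,Y)$
is the context of that position in $uv$, and $p,q$ are the states of $\rho$ and
$\sigma$. Then $p$ is dominant for $(X,Y)$, and $q\in X\cap\widehat Y$. The
records form a walk in the graph on all $N$ quadruples whose edges are
\[
(X,aY,p,q)\xrightarrow{a\mid x-y}(Xa,Y,p',q')
\qquad\text{for } p\xrightarrow{a\mid x}p',\ \ q\xrightarrow{a\mid y}q' .
\]
Delete simple circuits from this walk until no vertex is repeated. Each deleted
circuit is based at a recorded quadruple $(X,Y,p,q)$, and its label is a loop of
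$(X,Y)$. Its weight lies in $\Delta$, and is nonnegative by dominance. The
remaining walk has length less than $N$. Together with the two ingoing arcs, it
contributes an element of $\Delta$. So the first number in~\eqref{eq-three} is
in $H$. The same argument applies to the pairs $(\rho_u,\pi_u)$ and
$(\rho_v,\pi_v)$, with outgoing arcs for the latter.

By the hypothesis on $\sigma$, the optimality of $\pi$, and the lower bound $-K$
on $H$,
\[
\wt(\rho_u)-\wt(\sigma)\ \leq\ \wt(\rho_u)-\wt(\pi_u)
\ \leq\ \wt(\pi_v)-\wt(\rho_v)\ \leq\ K .
\]
The first two terms are thus elements of $H$ not exceeding $K$, and their
difference belongs to $G$.
\end{pf}

We can now describe the equivalent automaton $\B$. For
$\mathbf y\in\Rmax^Q$ and $R\subseteq Q$, set
$m_R(\mathbf y)=\max_{q\in R}\mathbf y(q)$. When this is finite, define
$[\mathbf y]_R$ by subtracting $m_R(\mathbf y)$ from every entry of $\mathbf y$,
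and then \emph{erasing} (replacing by $-\infty$) the entries outside $G$.

The states of $\B$ are the pairs $(\mathbf x,R)$ with
$\mathbf x\in(G\cup\{-\infty\})^Q$ and $R$ of the form $\widehat Y$. They are
finitely many. Below, arcs of weight $-\infty$ are omitted.

\paragraph*{Initial states.} For each $R$, the state $([\alpha]_R,R)$ has an
ingoing arc of weight $m_R(\alpha)$.

\paragraph*{Transitions.} For each $\mathbf x$, each $R$ and each letter $a$,
\[
\bigl(\mathbf x,\widehat{aR}\bigr)
\xrightarrow{\ a\,\mid\, m_R(\mathbf x\mu(a))\ }
\bigl([\mathbf x\mu(a)]_R,\,R\bigr).
\]

\paragraph*{Final states.} Each state $(\mathbf x,\widehat F)$ has an outgoing
arc of weight $\mathbf x\beta$.

\begin{lem}\label{lem-B}
The automaton $\B$ is unambiguous in the unambiguous case, and sequential in the
sequential case. If \Dom\ holds, it recognizes $S$.
\end{lem}

\begin{pf}
Fix $w=a_1\cdots a_\ell$. On a successful path of $\B$ labelled by $w$, the
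second components are forced from right to left: after $j$ letters, the set is
$R_j=\widehat{Y_j}$, where $Y_j=a_{j+1}\cdots a_\ell F$. The first components
are then forced from left to right. So $\B$ is unambiguous. In the sequential
case $R$ can only be $Q$, so $\B$ is sequential.

Up to normalization, $\B$ evaluates $\alpha\mu(a_1)\cdots\mu(a_\ell)\beta$ while
erasing some entries. Precisely, set
\[
\mathbf g_0=\alpha,\qquad s_j=m_{R_j}(\mathbf g_j),\qquad
\mathbf g_{j+1}=\mathbf g'_j\,\mu(a_{j+1}),
\]
where $\mathbf g'_j$ is $\mathbf g_j$ with the entries outside $s_j+G$ erased.
As long as $s_j$ is finite, the forced path reaches $(\mathbf g'_j-s_j,R_j)$
with weight $s_j$. Hence $\coef{S(\B)}{w}=\mathbf g'_\ell\beta$, both sides
being $-\infty$ if some $s_j$ is. By induction, every finite entry
$\mathbf g_j(q)$ is the weight of an initial path of $\A$ labelled by
$a_1\cdots a_j$ and ending in $q$. Therefore $\coef{S(\B)}{w}\leq\coef{S}{w}$.

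Now assume \Dom, let $w$ be in the support of $S$, and let $\pi$ be an optimal
path labelled by $w$. Let $\pi_j$ be its initial part of length $j$, ending in
$p_j$. We claim that $\mathbf g'_j(p_j)=\wt(\pi_j)$ for all $j$. We have
$\mathbf g_j(p_j)\geq\wt(\pi_j)$, by definition if $j=0$ and by induction
otherwise. Equality holds because $\pi$ is optimal. Since $p_j\in R_j$, we get
$s_j\geq\wt(\pi_j)$, and $s_j$ is the weight of an initial path labelled by
$a_1\cdots a_j$ and ending in $R_j$. Lemma~\ref{lem-gap} gives
$\wt(\pi_j)\in s_j+G$, so the entry is not erased. This proves the claim. For
$j=\ell$, it yields $\coef{S(\B)}{w}\geq\wt(\pi)=\coef{S}{w}$.
\end{pf}

\begin{prop}\label{prop-main}
The series $S$ is unambiguous (resp.\ sequential) if and only if \Dom\ holds in
the unambiguous (resp.\ sequential) case.
\end{prop}

\begin{pf}
Sufficiency is Lemma~\ref{lem-B}. Conversely, let $\Uc$ be an unambiguous
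(resp.\ sequential) automaton with $d$ states recognizing $S$, and let $w$ be in
the support. We find a dominant path by pumping all the loops of $w$ at once.

List the finitely many triples $(u_i,z_i,v_i)$, $1\leq i\leq r$, such that
$w=u_iv_i$ and $z_i$ is a loop of $(Iu_i,v_iF)$, by nondecreasing $|u_i|$. Write
$w=w_0\cdots w_r$ with $u_i=w_0\cdots w_{i-1}$, empty factors being allowed. Set
$e_i=z_i^{n!}$ and
\[
w(\mathbf t)=w_0\,e_1^{t_1}\,w_1\cdots e_r^{t_r}\,w_r
\qquad(\mathbf t\in\N^r).
\]
By the definition of a loop, the context in $w(\mathbf t)$ before and after each
inserted copy of $e_i$ is still $(Iu_i,v_iF)$. So, by Lemma~\ref{lem-perm}, the
successful paths of $\A$ labelled by $w(\mathbf t)$ are exactly those labelled
by $w$, with uniquely determined circuits inserted. Hence
\begin{equation}\label{eq-max}
\coef{S}{w(\mathbf t)}=\max_\pi\Bigl(\wt(\pi)+\sum_i t_i\,c_i(\pi)\Bigr),
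\end{equation}
where $\pi$ ranges over the successful paths labelled by $w$, and $c_i(\pi)$ is
the weight of the circuit labelled by $e_i$ at the state of $\pi$ after $u_i$.

In $\Uc$, the successful path labelled by $w(d,\dots,d)$ contains, within each
block $e_i^d$, a circuit labelled by some $e_i^{h_i}$ with $h_i\geq1$. Write its
weight as $h_i\lambda_i$. Since $\Uc$ is unambiguous, repeating these circuits
gives
\[
\coef{S}{w(d+k_1h_1,\dots,d+k_rh_r)}
=\coef{S}{w(d,\dots,d)}+\sum_i k_ih_i\lambda_i
\]
for all $\mathbf k\in\N^r$. Compare with~\eqref{eq-max}, replace $\mathbf k$ by
$m\mathbf k$, divide by $m$ and let $m\to\infty$:
\[
\max_\pi\sum_i k_ih_i\,c_i(\pi)=\sum_i k_ih_i\lambda_i .
\]
The unit vectors $\mathbf k$ give $\lambda_i=\max_\pi c_i(\pi)$. Therefore a
path $\rho$ attaining the maximum for $\mathbf k=(1,\dots,1)$ satisfies
$c_i(\rho)=\lambda_i$ for every $i$.

It remains to check that $\rho$ is dominant. Fix $i$, let $p$ be the state of
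$\rho$ after $u_i$, let $q\in Iu_i\cap\widehat{v_iF}$, and suppose that
$p\xrightarrow{z_i\mid x}p$ and $q\xrightarrow{z_i\mid y}q$. By uniqueness in
Lemma~\ref{lem-perm}, $n!\,x=c_i(\rho)=\lambda_i$. Choose a word $v'$ with
$q\in v'F$, taking $v'=v_i$ in the unambiguous case. As $t\to\infty$,
formula~\eqref{eq-max} and the circuit at $q$ give respectively
\[
\coef{S}{u_ie_i^tv_i}=t\,n!\,x+O(1),\qquad
\coef{S}{u_ie_i^tv'}\geq t\,n!\,y+O(1).
\]
The difference between these two coefficients is bounded. In the unambiguous
case it is zero, and in the sequential case it depends only on the state of
$\Uc$ reached by $u_ie_i^t$. Hence $x\geq y$.
\end{pf}

Proposition~\ref{prop-main}, with Lemmas~\ref{lem-dec} and~\ref{lem-B}, yields
the main theorem of~\cite{KLMP}.

\begin{thm}\label{thm-main}
Given a finitely ambiguous max-plus automaton with real weights, it is decidable
whether its series is unambiguous, and whether it is sequential. When the answer
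is positive, an equivalent automaton of the required kind can be computed.
\end{thm}

For either question, the algorithm removes the useless states and compares the
language of the Boolean automaton $\Cc$ with the support of $S$. If they differ,
the answer is negative. If they agree, it is positive, and the algorithm
outputs~$\B$.

\begin{thebibliography}{99}

\bibitem{AAS1} S.~Almagor, G.~Arbel and S.~Sheinvald.
Determinization of min-plus weighted automata is decidable.
In \emph{SODA 2026}. arXiv:2503.23826.

\bibitem{AAS2} S.~Almagor, G.~Arbel and S.~Sheinvald.
Unambiguisability and register minimisation of min-plus models.
In \emph{ICALP 2026}, LIPIcs 374. arXiv:2512.09484.

\bibitem{Cho} C.~Choffrut.
Une caract\'erisation des fonctions s\'equentielles et des fonctions
sous-s\'equentielles en tant que relations rationnelles.
\emph{Theoret. Comput. Sci.}, 5:325--337, 1977.

\bibitem{Dav} L.~Daviaud.
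Register complexity and determinisation of max-plus automata.
\emph{ACM SIGLOG News}, 7(2):4--14, 2020.

\bibitem{FJLPR} E.~Filiot, I.~Jecker, N.~Lhote, G.~A. P\'erez and J.-F. Raskin.
On delay and regret determinization of max-plus automata.
In \emph{LICS 2017}. arXiv:1701.02903.

\bibitem{KL} D.~Kirsten and S.~Lombardy.
Deciding unambiguity and sequentiality of polynomially ambiguous min-plus
automata. In \emph{STACS 2009}, LIPIcs 3, pages 589--600.

\bibitem{KLMP} I.~Klimann, S.~Lombardy, J.~Mairesse and C.~Prieur.
Deciding unambiguity and sequentiality from a finitely ambiguous max-plus
automaton. \emph{Theoret. Comput. Sci.}, 327:349--373, 2004. arXiv:0709.4117.

\bibitem{Moh} M.~Mohri.
Finite-state transducers in language and speech processing.
\emph{Comput. Linguist.}, 23(2):269--311, 1997.

\bibitem{Pau} E.~Paul.
The equivalence, unambiguity and sequentiality problems of finitely ambiguous
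max-plus tree automata are decidable.
In \emph{MFCS 2017}, LIPIcs 83, pages 53:1--53:13.

\bibitem{Sch} M.-P. Sch\"utzenberger.
A remark on finite transducers.
\emph{Inform. and Control}, 4:185--196, 1961.

\bibitem{WS} A.~Weber and H.~Seidl.
On the degree of ambiguity of finite automata.
\emph{Theoret. Comput. Sci.}, 88:325--349, 1991.

\end{thebibliography}
\end{document}
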